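# The circular widths of hyperbolic knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each $g\ge2$ we determine which sequences are the circular width of a non-fibered hyperbolic knot of genus $g$: they are exactly the finite non-increasing sequences of odd integers $\ge 2g+1$. In genus one we realize every such sequence with entries $\ge5$. In particular, in every genus there are infinitely many hyperbolic knots whose circular thin position has any prescribed positive number of thick levels.

## 1. Introduction

Let $K\subset S^3$ be a knot with exterior $E=E(K)$. Consider a Morse function $E\to S^1$ that fibers $\partial E$ by longitudes and has critical points only of index 1 and 2. It builds $E$ by alternately attaching groups of 1-handles and groups of 2-handles. The levels $S_1,\dots,S_r$ that follow the groups of 1-handles are *thick*. The levels $F_1,\dots,F_r=F_0$ that follow the groups of 2-handles are *thin*.

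A connected surface of genus $h\ge1$ has complexity $c=2h-1$, and complexity is additive over components. The *width* of the decomposition is the sequence of numbers $c(S_j)$ in non-increasing order. The *circular width* $cw(K)$, introduced by Manjarrez-Gutiérrez [MG], is the lexicographically least width. The knot is *almost-fibered* if $cw(K)$ has exactly one entry.

**Previous results.** Answering a question of Boden, Eudave-Muñoz, Guzmán-Tristán and Ramírez-Losada [EGR] found infinitely many non-fibered hyperbolic knots that are not almost-fibered. These have genus one and circular width $(3,3)$.

The strongest later result we know is due to the same authors and Manjarrez-Gutiérrez [EGMR]. They treat hyperbolic genus one knots whose exteriors are cut into handlebodies by genus one Seifert surfaces. They bound the circular widths of these knots, show that many are not almost-fibered, and give further families of width $(3,3)$. For one class they show that the width is $(3,3)$ or $(3,3,3)$, and they conjecture that the latter does not occur.

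To our knowledge, no non-fibered hyperbolic knot of genus at least two had been shown not to be almost-fibered, and no hyperbolic knot had been shown to need more than two thick levels.

**New results.**

**Theorem 1.** *Let $g,n\ge1$, and let $w_1\ge\dots\ge w_n$ be odd integers with $w_n\ge\max(2g+1,5)$. Then there are infinitely many hyperbolic knots $K\subset S^3$ of genus $g$ with*
$$cw(K)=(w_1,\dots,w_n).$$

**Corollary 2.**

1. *Let $g\ge2$. A nonempty finite non-increasing sequence is the circular width of a hyperbolic knot of genus $g$ if and only if all its entries are odd and at least $2g+1$.*
2. *For all $g,n\ge1$, infinitely many hyperbolic knots of genus $g$ have exactly $n$ thick levels in circular thin position. For $n\ge2$ they are neither fibered nor almost-fibered.*

The "only if" in part 1 is Lemma 2.1. The main theorem of [EGR] follows from the case $g=1$, $n=2$ of part 2.

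In genus one the bound 5 cannot be lowered to 3. Indeed, a thick level of genus two is preceded by a thin level of genus one, and distinct thin levels of a thin position are not parallel. By Valdez-Sánchez [VS], a hyperbolic knot has at most five disjoint non-parallel genus one Seifert surfaces. So at most five entries equal 3. We do not determine which sequences containing a 3 occur.

**Method.** We stack $n$ "blocks" along a pair of pants in a Seifert surface. Each block has a bridge surface of high distance, so the thin levels of a thin position can be moved off it. Each block also has as much twisted second homology as its number of handles allows, which bounds from below the genus of the thick level that passes it. High distance comes from a large power of a pseudo-Anosov map, and the homological condition only asks that the exponent be sufficiently divisible.

The distance estimate follows ideas of Hartshorn [Ha] and Bachman–Schleimer [BS], with an averaging step in the spirit of [BCJTT]. Goda and Pajitnov [GP] used twisted homology to bound numbers of handles. Tsutsumi [Ts] constructed hyperbolic knots of each genus $g\ge2$ with arbitrarily many disjoint non-parallel minimal genus Seifert surfaces.

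## 2. Preliminaries

Surfaces are compact and orientable. A surface is *incompressible* if it has no sphere components and each component is $\pi_1$-injective. In particular, properly embedded disks count as incompressible. We use the following results of Waldhausen [Wa, §§3, 5]; for (W2) see also [MG].

- **(W1)** Let $G\ne S^2$ be a connected surface. A connected incompressible surface in $G\times I$ with boundary in $G\times1$ is parallel into $G\times 1$. An incompressible annulus joining $G\times0$ to $G\times1$ is isotopic to a vertical one.
- **(W2)** Disjoint isotopic incompressible Seifert surfaces cobound a product.

**Lemma 2.1.** *For a Morse function as in §1, every regular level is connected. Hence every entry of $cw(K)$ is odd and at least $2g(K)+1$.*

*Proof.* A closed component of a level would bound a compact $Y\subset E$ with $H^1(Y,\partial Y)\cong H_2(Y)=0$. On $Y$ the function would lift to a real function that is constant on $\partial Y$. It would then have an interior local extremum, which is excluded. So all levels are Seifert surfaces, and each thick level has larger genus than the preceding thin level. ∎

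Closed components are often allowed in the definition, as in [EGMR]. We prove our lower bound in that larger class, so Theorem 1 holds under either convention.

A *generalized decomposition* of $E$ consists of disjoint surfaces $F_0,S_1,F_1,\dots,S_r,F_r=F_0$, each the union of a Seifert surface and possibly some closed surfaces of positive genus. The $F_j$ cut $E$ into cobordisms $W_j$ from $F_{j-1}$ to $F_j$. The surface $S_j$ splits each component of $W_j$ into two compression bodies, which may be handlebodies. Width is defined as before.

The next lemma is the Scharlemann–Thompson argument [ST2]; compare [MG, Theorem 3.2].

**Lemma 2.2.** *If $K$ is nontrivial, the thin levels of a generalized decomposition of least width are incompressible.*

*Proof.* Otherwise an innermost disk argument gives a compressing disk $D$ for a thin level that lies in some $W_j$. By Casson–Gordon [CG, Lemma 1.1], we may choose $D$ to meet $S_j$ in one circle, so that cutting along $D$ gives a Heegaard splitting whose surface is $S_j$ compressed along that circle. Transfer a neighborhood of $D$, as a 2-handle, to the compression body on the other side of the thin level. This lowers $c(S_j)$ and does not change the other thick levels.

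If a sphere appears in the thin level, it bounds a ball in $E$. Erase all level components in that ball, including the sphere, and absorb the ball into the adjacent compression body. We obtain a generalized decomposition of smaller width, a contradiction. ∎

## 3. Blocks

Let $A$ be an annulus and $\Delta\subset\operatorname{int}A$ a disk. Put $P=A\setminus\operatorname{int}\Delta$ and $z=\partial\Delta$. Fix $k\ge1$.

Let $\tau\subset A\times I$ be an arc from the center of $\Delta\times0$ to the center of $\Delta\times1$. Suppose that its critical points are $k$ minima below height $1/2$ and $k$ maxima above it. Thicken $\tau$ to an embedding $e:\Delta\times I\to A\times I$ that is the identity on $\Delta\times\partial I$. The closure $X$ of the complement of the image of $e$ is a *$k$-block*. Using $e$, we identify $\partial X$ with $\partial(P\times I)$.

A block is irreducible, since it embeds in $S^3$ with connected boundary. By Mayer–Vietoris, $H_1(P\times0)\to H_1(X)$ is an isomorphism.

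The surface $\Sigma=X\cap(A\times\frac12)$ is a sphere with $2k+3$ holes. It splits $X$ into halves $X_-$ and $X_+$, each obtained from $\Sigma\times I$ by attaching $k$ 2-handles. In particular $\pi_1\Sigma\to\pi_1X$ is onto. Also, $X_-$ is the boundary connected sum of a collar of $P\times0$ with $k$ solid tori. Hence:

> **(H)** As a cobordism from $P\times0$ to $P\times1$, a $k$-block consists of $k$ 1-handles followed by $k$ 2-handles.

Call a homeomorphism $\varphi$ of $\Sigma$ *admissible* if it is the identity near $\partial\Sigma$ and its extension to $A$ is isotopic to the identity rel $\partial A$. Cutting $X$ along $\Sigma$ and regluing by an admissible $\varphi$ gives another $k$-block $X(\varphi)$. Every pure mapping class of $\operatorname{int}\Sigma$ has an admissible representative, because we may compose with twists along a component of $\partial A$.

For $B\ge0$, call $X$ *$B$-small* if every connected, properly embedded, incompressible surface $Q\subset X$ with $\chi(Q)\ge-B$ is boundary-parallel. This includes disks, so a $B$-small block has incompressible boundary.

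### 3.1. High distance implies smallness

Let $d$ be the distance in the arc and curve graph of $\Sigma$. Its vertices are the isotopy classes of essential arcs and of nontrivial non-peripheral circles. Edges join classes with disjoint representatives. Let $\mathcal D_\pm$ be the set of vertices that bound disks in $X_\pm$.

**Lemma 3.1.** *If $d(\mathcal D_-,\mathcal D_+)>2B+6$, then $X$ is $B$-small.*

*Proof.* Suppose not. Among the surfaces violating $B$-smallness, choose $Q$ with $\chi(Q)$ maximal, and then with $2m=|\partial Q\cap\partial\Sigma|$ minimal.

*Step 1: two properties of $Q$.* If $Q$ is not a disk, then $\partial X$ is incompressible by maximality, and $Q$ is $\partial$-incompressible. Indeed, a $\partial$-compression would give incompressible components of larger Euler characteristic. These would be boundary-parallel, so they, and hence $Q$, could be moved into a collar of $\partial X$. Then $Q$ would be boundary-parallel by (W1).

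Next, no component of $X\setminus Q$ carries all of $\pi_1X$. Otherwise $Q$ separates, and van Kampen's theorem shows that $\pi_1Q$ maps isomorphically to the fundamental group of the other side. That side is then a product $Q\times I$ [He1, Theorem 10.2], or a ball if $Q$ is a disk. So $Q$ would be boundary-parallel.

*Step 2: the sweepout.* Sweep out $X$ by copies $\Sigma_t$ of $\Sigma$, $0<t<1$. At each end they collapse onto a spine, consisting of a subsurface of $\partial X$ and the $k$ cocore arcs of the 2-handles of $X_\pm$. Arrange that:

- $\partial Q$ meets the annuli swept out by $\partial\Sigma_t$ in $2m$ vertical arcs;
- $Q$ is transverse to the spines;
- $t|_Q$ has finitely many critical points in $0<t<1$, all nondegenerate and at distinct heights.

For regular $t$, the intersection $Q\cap\Sigma_t$ consists of $m$ arcs and some circles. Let $\sigma_t$ be the set of vertices they represent. It has the following properties.

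(a) *Every arc of $Q\cap\Sigma_t$ is essential in $\Sigma_t$.* Otherwise an outermost inessential arc cuts off a disk of $\Sigma_t$. Remove its circles of intersection with $Q$ by incompressibility, and surger $Q$ along it. This reduces $2m$ by two. If $Q$ is a disk, one of the two resulting disks is not boundary-parallel. If not, Step 1 shows that we obtain a boundary-parallel disk and a surface isotopic to $Q$. Both contradict minimality.

(b) *$\sigma_t$ is nonempty.* Otherwise $Q\cap\Sigma_t$ consists of trivial and peripheral circles. A component of $\Sigma_t\setminus Q$ then carries $\pi_1\Sigma$, and hence $\pi_1X$, contrary to Step 1.

(c) *If at most one critical value lies between $t$ and $t'$, then $\sigma_t\cup\sigma_{t'}$ has diameter at most 1.* Since $Q$ is two-sided, the level sets just below and just above a critical value can be drawn disjointly on $\Sigma$.

(d) *For $t$ near $0$, $d(\sigma_t,\mathcal D_-)\le1$. For $t$ near $1$, $d(\sigma_t,\mathcal D_+)\le1$.* At these levels $Q$ misses a meridian circle of a spine arc.

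(e) *If a circle of $Q\cap\Sigma_t$ is trivial in $Q$ but not in $\Sigma_t$, then $\sigma_t$ meets $\mathcal D_-\cup\mathcal D_+$.* Take such a circle innermost in $Q$. It is null-homotopic on one side of $\Sigma_t$, so it bounds a disk there. It is not peripheral, since every component of $\partial\Sigma$ is nonzero in $H_1(X)$.

Consider the last interval of regular values on which $d(\sigma_t,\mathcal D_-)\le1$, and the first later one on which $d(\sigma_t,\mathcal D_+)\le1$. By (c), (d) and the hypothesis, these exist and are not consecutive. Choose $t_0$ in the interval just after the former, and $t_1\ge t_0$ in the interval just before the latter.

Every vertex of $\sigma_{t_0}$ is within 2 of $\mathcal D_-$, and every vertex of $\sigma_{t_1}$ is within 2 of $\mathcal D_+$. By (e) and incompressibility, a level circle at a height in $[t_0,t_1]$ is trivial in $Q$ if and only if it is trivial in $\Sigma_t$. We reach a contradiction by proving
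$$d(\sigma_{t_0},\sigma_{t_1})\le2B+2.\tag{1}$$

*Step 3: the case $m>0$.* Consider the saddles that involve a level arc. Such a saddle either reconnects two arcs, or joins a circle to an arc, or splits a circle from an arc. Call it *idle* if it involves a circle that is trivial in $Q$, and *active* otherwise.

A regular neighborhood in $Q$ of the closure of the union of all level arcs is obtained from $m$ disks by adding one band for each of these saddles. Each disk in its complement is bounded by the circle of an idle saddle. Thus
$$-B\le\chi(Q)\le m-\#\{\text{active saddles}\}.$$

For each vertical arc $v$ of $\partial Q$, let $\alpha_v(t)$ be the level arc ending on $v$. A saddle involves $\alpha_v$ for at most four of the $2m$ choices of $v$. So some $\alpha_v$ is involved in at most
$$\frac{4(m+B)}{2m}\le2B+2$$
active saddles. Each of these moves $\alpha_v$ a distance at most 1. Idle saddles in $[t_0,t_1]$ do not change its isotopy class. This proves (1).

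*Step 4: the case $m=0$.* Now call a saddle *active* if none of the three adjacent level circles is trivial in $Q$. Active saddles give disjoint essential pairs of pants in $Q$, so there are at most $B$ of them. By (c), it suffices to show that $\sigma_s\cap\sigma_{s'}\neq\emptyset$ whenever $[s,s']\subset[t_0,t_1]$ has regular endpoints and contains no active saddle.

Take a component of $Q\cap(\Sigma\times[s,s'])$ with a nontrivial boundary circle. Cap its trivial boundary circles with the disks they bound in $Q$. As there are no active saddles, the result is an annulus. Remove the trivial circles of $Q\cap(\Sigma_s\cup\Sigma_{s'})$ by the usual innermost disk isotopies, which fix the nontrivial circles. Now $Q$ meets $\Sigma\times[s,s']$ in incompressible annuli.

If one of them joins the two ends and has non-peripheral core, we are done. Otherwise, by (W1), each is parallel into the boundary of $\Sigma\times[s,s']$. Then a complementary region carries $\pi_1\Sigma$, contrary to Step 1. ∎

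### 3.2. Producing high distance

We use the following standard facts about the space $\mathcal{PML}$ of projective measured laminations on $\operatorname{int}\Sigma$; see [FLP, MP, LM].

- The pairs $(\lambda^+,\lambda^-)$ of attracting and repelling points of pseudo-Anosov classes are dense in $\mathcal{PML}\times\mathcal{PML}$.
- Positive powers of such a class converge to $\lambda^+$ uniformly on compact sets that miss $\lambda^-$.
- The only point having zero intersection number with $\lambda^+$ is $\lambda^+$.

Also, the distance between two circles in the curve graph is at most twice their distance $d$ [MM, Lemma 2.2].

**Lemma 3.2.** *For every block $X$ there is an admissible $\varphi$ such that, for every $B$, the block $X(\varphi^\nu)$ is $B$-small for all large $\nu$.*

*Proof.* We first show that $\mathcal D_-$ is not dense in $\mathcal{PML}$. The same then holds for $\mathcal D_+$ by symmetry.

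View $X_-$ as the exterior in $S^2\times I$ of three vertical arcs and $k$ trivial arcs, all lying in (equator)$\times I$. We may arrange that the equator meets $\Sigma$ in arcs
$$f_0,e_1,f_1,\dots,e_k,f_k,y,y'$$
in this cyclic order. Here $e_i$ joins the ends of the $i$th trivial arc, and each of $y,y'$ joins two vertical arcs. The equatorial annulus meets $X_-$ in $k+3$ disks, which cut $X_-$ into two balls. One disk contains all the $f_i$, and each other disk contains one of the remaining arcs.

Give $\operatorname{int}\Sigma$ a complete hyperbolic metric of finite area in which these arcs are geodesics. They cut it into two ideal polygons. Suppose a simple closed geodesic has, in both polygons and for every $i$, a segment from $y$ to $e_i$. Then it has no segment joining two of the $f_i$. It therefore gives a cyclically reduced edge path in the graph dual to the disks, and so it is not in $\mathcal D_-$.

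Let $\mu$ be the union of $k$ disjoint closed geodesics, the $i$th of which crosses only $y$ and $e_i$, once each. Every simple closed geodesic close enough to $\mu$ in $\mathcal{PML}$ has long segments close to each component of $\mu$. It thus has the segments just described. So a neighborhood of $\mu$ misses $\mathcal D_-$.

Now choose a pseudo-Anosov $\varphi$ with $\lambda^+\notin\overline{\mathcal D_-}$ and $\lambda^-\notin\overline{\mathcal D_+}$. After taking a power, we may assume it is admissible. The disk sets of $X(\varphi^\nu)$ are $\mathcal D_-$ and $\varphi^\nu\mathcal D_+$.

Their distance tends to infinity, by an argument of Kobayashi and Luo (see [He2]). If it did not, then along a subsequence there would be paths $x_0^\nu,\dots,x_\ell^\nu$ of a fixed length in the curve graph from $\varphi^\nu\mathcal D_+$ to $\mathcal D_-$. We have $x_0^\nu\to\lambda^+$. Continuity of intersection number gives $x_1^\nu\to\lambda^+$, and inductively $x_\ell^\nu\to\lambda^+$. This contradicts $\lambda^+\notin\overline{\mathcal D_-}$. Lemma 3.1 completes the proof. ∎

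### 3.3. Twisted homology

Fix a finite field $\mathbb F\neq\mathbb F_2$ of characteristic 2, and put $q=|\mathbb F^*|$. A *character* of a space $N$ is a homomorphism $\rho:H_1(N)\to\mathbb F^*$. We write $H_*(N;\rho)$ for homology with coefficients in the associated rank one local system.

Let $J_k$ be the connected sum of $k$ copies of the $(2,q)$ torus knot. It has a presentation with $k+1$ bridges. So tying $J_k$ as a local knot in a vertical arc, with the zero framing, gives a $k$-block $X^0_k$. This block is obtained from $P\times I$ by replacing a solid torus with core parallel to $z$ by $E(J_k)$. The curve $z$ becomes a meridian of $J_k$, and the meridian of the solid torus becomes its longitude.

**Lemma 3.3.** *Suppose $P\times I$ lies in the interior of a compact 3-manifold $N$, and $C\subset\partial N$ is a possibly empty subsurface. Let $N'$ be obtained by replacing $P\times I$ with $X^0_k$. Then $(N,C)$ and $(N',C)$ have the same homology with constant coefficients. A character $\rho$ of $N$ induces one of $N'$, and if $\rho(z)\ne1$, then*
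$$\dim H_2(N',C;\rho)=\dim H_2(N,C;\rho)+k.$$

*Proof.* The exterior $E(J_k)$ is a homology solid torus, glued in so that the same boundary curve is null-homologous as before. This gives the statements about constant coefficients and characters.

Suppose $\zeta=\rho(z)\ne1$. The solid torus and its boundary are $\rho$-acyclic. By Mayer–Vietoris it suffices to show that $\dim H_2(E(J_k);\rho)=k$. The annuli separating the summands of $J_k$ are also acyclic, so we may assume $k=1$.

The exterior of the $(2,q)$ torus knot is homotopy equivalent to a complex with one vertex, two meridional 1-cells and one 2-cell. Up to units, both coefficients of the boundary of the 2-cell equal the Alexander polynomial at $\zeta$. In characteristic 2 this is
$$1+\zeta+\dots+\zeta^{q-1}=\frac{\zeta^q-1}{\zeta-1}=0.$$
So $H_2$ has dimension one. ∎

**Lemma 3.4.** *Let $(N,C)$ be as above, and let $\mathcal L$ be a rank one local system on $N$ over a finite field. Let $\Sigma_1,\dots,\Sigma_n$ be disjoint two-sided surfaces in $\operatorname{int}N$, with homeomorphisms $\varphi_i$ that are the identity near $\partial\Sigma_i$. Let $N_\nu$ be obtained by cutting along each $\Sigma_i$ and regluing by $\varphi_i^\nu$.*

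*For all multiples $\nu$ of some positive integer, $N_\nu$ has a local system $\mathcal L_\nu$ that agrees with $\mathcal L$ away from the $\Sigma_i$ and satisfies*
$$H_*(N_\nu,C;\mathcal L_\nu)\cong H_*(N,C;\mathcal L).$$
*If $\mathcal L$ is constant, so is $\mathcal L_\nu$.*

*Proof.* Put $H=\bigcup_i\Sigma_i\times I$. Then $N_\nu$ is obtained by removing $H$ and regluing it by $\Phi^\nu$, where $\Phi$ is $\varphi_i$ on $\Sigma_i\times1$ and the identity on the rest of $\partial H$.

There are finitely many rank one local systems on $\partial H$ over the given field. So some power of $\Phi$ lifts to an automorphism of $\mathcal L|_{\partial H}$. In the constant case, take the lift that is the identity on fibers. A further power acts trivially on the finite group $H_*(\partial H;\mathcal L)$. Glue the local systems by multiples of this power. The Mayer–Vietoris map
$$H_*(\partial H)\to H_*(H)\oplus H_*(N\setminus\operatorname{int}H,\,C)$$
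is then unchanged, and so are the dimensions of the homology groups. ∎

## 4. The knots

Fix $g$ and $w_1,\dots,w_n$ as in Theorem 1. Put $g'=\max(g,2)$ and write
$$w_i=2(g'+k_i)-1,\qquad k_i\ge1.$$
Choose a prime $p>\max(n,3)$. Choose the field $\mathbb F$ so that $3p$ divides $q$.

### 4.1. Base knots

We construct a knot $K_0$ with disjoint Seifert surfaces $R$ and $R'$, of genera $g$ and $g'$. We also construct a pair of pants $P\subset\operatorname{int}R'$ and a disk $\Delta\subset S^3$ such that $\Delta\cap P=\partial\Delta$ is a component $z$ of $\partial P$. The disk $\Delta$ is allowed to meet $K_0$. We write $M_0$ for $E(K_0)$ cut along $R$, and $R^\pm$ for the two copies of $R$ in its boundary.

To obtain $P$ and $\Delta$, it suffices to find a graph $\Gamma=z_0\cup\beta\cup z'\subset R'$, made of two disjoint circles joined by an arc, such that:

> $(*)$ $z_0$ bounds a disk in $S^3$ whose interior misses $\Gamma$, and $R'$ induces the zero framing on $z_0$.

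Indeed, put $P=R'\cap N(\Gamma)$ for a thin regular neighborhood $N(\Gamma)$, and let $z$ be the boundary component parallel to $z_0$. Truncate the disk in $(*)$ at $\partial N(\Gamma)$. Its boundary and $z$ lie in the same once-punctured torus in $\partial N(\Gamma)$ and have the same slope. So they are isotopic there, and this gives $\Delta$.

**The case $g\ge2$.** Draw the figure-eight fiber $L_0$ in the usual disk-and-band form. It is a rectangle in the plane of the page, with two unknotted bands attached to its top edge. The bands have interlaced feet and one full twist each, of opposite signs. The first passes once in front of the second.

Extend the cores of the bands straight down to the bottom edge, obtaining disjoint arcs $\alpha$ and $\alpha'$. Arrange that $\alpha$ lies in the page and that $\alpha'$ lies in or behind it. Let $L_2$ be the reflection of $L_0$ in the horizontal plane through the bottom edge. Let $z_0$ and $z'$ be the doubles of $\alpha$ and $\alpha'$. Let $\beta$ be the segment of the bottom edge between the first two endpoints of these arcs.

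The curve $z_0$ bounds a disk with interior in front of the page. The reflection preserves $z_0$ and $L_0\cup L_2$, so the framing of $z_0$ equals its own negative and is zero. Thus $(*)$ holds.

Above the horizontal plane, plumb $2g-4$ further Hopf bands onto $L_0$. Do this so that the resulting surface $L_1$ is a linear chain of $2g-2$ Hopf bands with alternating signs. Put $R'=L_1\cup L_2$ and $K_0=\partial R'$, and let $R$ be a parallel copy of $R'$.

The surface $R'$ is a fiber surface of genus $g$, being the boundary connected sum of the fiber surfaces $L_1$ and $L_2$. The monodromy of each $L_i$ is a product of Dehn twists of alternating signs along a filling chain. It is therefore pseudo-Anosov by Penner's theorem [Pe]. So the only nontrivial, non-peripheral simple closed curves of $R'$ that are periodic up to isotopy are the two separating curves that cut off $L_1$ and $L_2$.

The class of $z_0$ has nonzero components in both $H_1(L_1)$ and $H_1(L_2)$. So $z_0$ cannot be isotoped off either of those curves. Moreover $z_0$ and $z'$ are independent in $H_1(R')$. We have shown:

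> **(B$_{\ge2}$)** $M_0\cong R\times I$. The components of $\partial P$ are nonseparating in $R'$. Every nontrivial simple closed curve in $R'\setminus P$ whose isotopy class is periodic under the monodromy is parallel to $\partial R'$.

**The case $g=1$.** Let $R$ be the fiber of a trefoil. It is a plumbing of two Hopf bands whose cores $a,b$ meet in a point $x$ and have framing $\varepsilon=\pm1$. Identify the exterior cut along $R$ with $R\times[0,3]$. Choose the direction of the interval so that raising $b$ pushes it into the side of the plumbing sphere that contains its own Hopf band. Then $u=b\times2$ bounds a disk whose interior misses $(a\times1)\cup(x\times[1,2])$.

Perform $-1/(2\varepsilon)$ surgery on the unknot $u$, and call the new solid torus $U$. The ambient manifold is still $S^3$. Let $K_0$ be the image of the trefoil. The zero-framed longitude $z_0\subset\partial U$ of $u$ is a longitude of $U$. The longitude of $u$ given by the fiber runs $1+2\varepsilon^2=3$ times around $U$.

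Let $R'$ be obtained by tubing $R\times1$ to $\partial U$ along $x\times[1,2]$. The region below $R'$ is a collar of $R\times0$ with one 1-handle. The region above $R'$ is a collar of $R\times3$ with one 1-handle, whose cocore is the annulus $b\times[1,2]$ cut open by the tube.

Let $z'$ be a parallel copy of $a\times1$ that misses the foot of the tube. Let $\beta$ run from $z'$ straight along the tube to $z_0$. The disk bounded by $u$, truncated at $\partial U$, shows that $(*)$ holds.

Since $a\cup b$ is a spine of $R$, the manifold $M_0$ is a regular neighborhood of the union of $a\times1$, the vertical arc, and $U$. Since $z_0$ is a longitude of $U$, it is also a regular neighborhood of $\Gamma$. Up to homotopy, $M_0$ is $R^\pm$ with $U$ attached along $b$. We have shown:

> **(B$_1$)** $M_0$ consists of one 1-handle and one 2-handle, with $R'$ between them. It is the union of $P\times I$ and a collar of $\partial M_0$. Up to homotopy, it is obtained from either $R^\pm$ by adding a 1-cell $z$ and a 2-cell giving the relation $z^3=b^{\pm1}$.

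In both cases $H_*(M_0,R^\pm;\mathbb Z/p)=0$, since $p\ne3$.

When $g=1$ we have $H_1(M_0)=H_1(P)$, so there is a character $\rho_0$ of $M_0$ for which $\zeta=\rho_0(z)$ has order 3. Since $1+\zeta+\zeta^2=0$, (B$_1$) gives
$$\dim H_2(M_0,R^+;\rho_0)=1.\tag{2}$$

### 4.2. Inserting the blocks

Thicken the annulus $A=P\cup\Delta$ to $A\times[0,2n-1]\subset S^3$. Do this so that $P\times[0,2n-1]$ is part of a product neighborhood of $R'$ disjoint from $R$. Then $K_0$ meets the thickened annulus only inside $\Delta\times[0,2n-1]$.

Suppose we are given a $k_i$-block $X_i$ for each $i$. Re-embed $\Delta\times[2i-2,2i-1]$ in $A\times[2i-2,2i-1]$ by the embedding that defines $X_i$. This carries $K_0$ to a knot $K\subset S^3$. Its exterior $E$ is obtained from $E(K_0)$ by replacing each $P\times[2i-2,2i-1]$ with $X_i$.

The products $P\times[2i-1,2i]$ between the blocks are the *gaps*. The union of the blocks and gaps is the *stack*. The surface $R$ survives as a Seifert surface for $K$. Let $M$ be $E$ cut along $R$.

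**Lemma 4.1.** *For every $B\ge w_1$, the blocks can be chosen so that:*

1. *each $X_i$ is $B$-small;*
2. *$\dim H_2(X_i;\rho)=k_i$ for every character $\rho$ of $X_i$ with $\rho(z)\ne1$;*
3. *$H_*(M,R^\pm;\mathbb Z/p)=0$;*
4. *if $g=1$, some character $\rho$ of $M$ has $\dim H_2(M,R^+;\rho)=1+\sum_ik_i$.*

*Proof.* The blocks $X^0_{k_i}$ satisfy properties 2–4, by Lemma 3.3 and equation (2). For property 2, take $N$ to be $P\times I$ with an external collar.

Let $\varphi_i$ be given by Lemma 3.2, and put $X_i=X^0_{k_i}(\varphi_i^\nu)$. Property 1 holds for all large $\nu$. The characters of any block correspond bijectively to those of $P\times0$, so properties 2–4 concern finitely many local systems. By Lemma 3.4 they persist for all sufficiently divisible $\nu$. ∎

From now on $K$ is built from such blocks.

**Lemma 4.2.** *$E$ has a Morse function as in §1 of width $(w_1,\dots,w_n)$.*

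*Proof.* By (H), passing $X_i$ takes a copy of $R'$ through a thick level of genus $g'+k_i$ to another copy of $R'$. For $g\ge2$ the rest of $E$ is a product. For $g=1$ there is one more 1-handle before the stack and one more 2-handle after it. These join the 1-handles of $X_1$ and the 2-handles of $X_n$, so they create no further thick level. ∎

## 5. Surfaces in the exterior

Let $\widetilde E$ be the infinite cyclic cover of $E$.

**Lemma 5.1.** *The knot $K$ has genus $g$. Every lift of a curve $z\times t\subset\partial X_i$ is nonzero in $H_1(\widetilde E;\mathbb Z/p)$. Each $\partial X_i$ is incompressible in $M$ and in $E$.*

*Proof.* By Lemma 4.1(3), the inclusion of any lift of $R$ or of $M$ into $\widetilde E$ is an isomorphism on $H_1(\,\cdot\,;\mathbb Z/p)$. So $H_1(\widetilde E;\mathbb Z/p)$ has dimension $2g$, and the Alexander polynomial has span at least $2g$. Hence $R$ has minimal genus and is incompressible.

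If $g\ge2$, the curve $z\times t$ is isotopic in $M$ to a nonseparating curve of $R$. If $g=1$, then $M$ is the stack with a collar, so $H_1(M)=H_1(P)$. In both cases $z\times t$ is nonzero in $H_1(M;\mathbb Z/p)$. This proves the second statement.

The surface $\partial X_i$ is incompressible in $X_i$. So the blocks and gaps are glued along incompressible pairs of pants, and $\pi_1X_i$ injects into the group of the stack. For $g=1$, that group is $\pi_1M$. For $g\ge2$, $M$ is homeomorphic to the union of the stack and $(R'\setminus\operatorname{int}P)\times I$ along incompressible annuli, so the group of the stack injects into $\pi_1M$. Finally, $\pi_1M$ injects into $\pi_1E$ because $R$ is incompressible. ∎

**Lemma 5.2.** *Let $\mathcal G$ be a properly embedded incompressible surface in $E$ or in $M$, each of whose components has $\chi\ge-B$. Then $\mathcal G$ can be isotoped rel boundary to miss the blocks and to meet the gaps only in level copies of $P$.*

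*Proof.* Both $E$ and $M$ are irreducible. Minimize the intersection of $\mathcal G$ with $\bigcup\partial X_i$. By Lemma 5.1, all intersection circles are nontrivial on both surfaces. So each component of $\mathcal G\cap X_i$ is incompressible with $\chi\ge-B$, and is therefore boundary-parallel. By minimality these components are closed. Push them out of $X_i$.

Next remove trivial circles of intersection with the vertical annuli of the gaps. The balls used contain no block, since $\partial X_i$ is incompressible. Apply (W1) to each gap, regarding its top and vertical boundary together as one end of a product. Each piece of $\mathcal G$ in a gap is then a level copy of $P$ or an annulus parallel into the vertical boundary. Push the annuli out. ∎

**Proposition 5.3.** *$K$ is hyperbolic.*

*Proof.* The exterior contains the closed incompressible genus two surface $\partial X_1$, so $K$ is not trivial or a torus knot. By Thurston's theorem [Th], it suffices to show that every incompressible torus $T\subset E$ is boundary-parallel.

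A torus contains no essential pair of pants, so by Lemma 5.2 we may assume that $T$ misses the stack. Let $Y$ be the closure of the complement of the stack in $E$. It is irreducible, since the stack lies in no ball.

Put $G=R$ if $g=1$, and $G=R'\setminus\operatorname{int}P$ if $g\ge2$. Then $G$ is incompressible in $Y$. Cutting $Y$ along $G$ gives a collar $\partial M\times I$ in the first case, and a copy of $R'\times I$ in the second. Neither contains an incompressible torus. Minimize $|T\cap G|$ by an isotopy in $Y$. Then $G$ cuts $T$ into incompressible annuli.

Suppose $g=1$. By (W1), each annulus is parallel to an annulus in $\partial M$. By minimality the latter does not lie in $R^\pm$, so it contains the annulus $M\cap\partial E$. Hence $T$ is boundary-parallel.

Suppose $g\ge2$. An annulus with both boundary circles on the same end of $R'\times I$ is parallel to an annulus in $R'$ with boundary in $G$. That annulus cannot contain the essential pair of pants $P$. So it lies in $G$, contradicting minimality. Thus all the annuli are vertical, and the monodromy permutes the isotopy classes of the curves $T\cap R'$. By (B$_{\ge2}$) these curves are parallel to $\partial R'$. Hence $T$ is boundary-parallel. ∎

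**Lemma 5.4.** *If $g=1$, every genus one Seifert surface for $K$ is isotopic to $R$.*

*Proof.* By Scharlemann–Thompson [ST1], any two minimal genus Seifert surfaces are joined by a sequence of such surfaces in which consecutive terms are disjoint. So it suffices to treat a genus one Seifert surface $F\subset M$.

Apply Lemma 5.2 in $M$. Suppose $F$ contains a level copy of $P$. Its complement in $F$ then consists of annuli, so a component of $\partial P$ is parallel to $\partial F$. That component is null-homologous in $M$, which is impossible because $H_1(M)=H_1(P)$. Thus $F$ misses the stack and lies in the collar of $\partial M$. By (W1) it is parallel to $R^+$ or $R^-$. ∎

## 6. The lower bound

Take a generalized decomposition of $E$ of least width. Its thin levels are incompressible by Lemma 2.2. By Lemma 4.2,
$$-\chi(F_j)\le-\chi(S_j)\le c(S_j)\le w_1\le B.$$
No component of a thin level is a sphere or a disk, so each component has $\chi\ge-B$. By Lemma 5.2 we may isotope the decomposition so that its thin levels miss the blocks. Each block then lies in one $W_j$. Put
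$$\kappa_j=\sum_{X_i\subset W_j}k_i.$$

**Lemma 6.1.** *$c(S_j)\ge2\kappa_j-\chi(F_j)$ and $c(S_j)\ge2\kappa_j-\chi(F_{j-1})$.*

*Proof.* By symmetry it suffices to prove the first inequality. Cut $E$ along the Seifert component of $F_{j-1}$, and lift the result to $\widetilde E$. In this way regard $W_j$ and its blocks as subsets of $\widetilde E$.

By Lemma 5.1, the curves $z$ of these blocks give at most $n$ nonzero vectors in $H_1(\widetilde E;\mathbb Z/p)$. Since $p>n$, some linear functional is nonzero on all of them. Compose it with an embedding $\mathbb Z/p\to\mathbb F^*$. This gives a character $\rho$ of $\widetilde E$ with $\rho(z)\ne1$ on every block in $W_j$. We make two observations.

(i) *The map $\bigoplus_{X_i\subset W_j}H_2(X_i;\rho)\to H_2(\widetilde E;\rho)$ is injective.* The complement of these blocks is connected and noncompact, so $H_3(\widetilde E,\bigcup X_i;\rho)=0$.

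(ii) *The map $H_2(F_{j-1};\rho)\to H_2(\widetilde E;\rho)$ is zero.* Only closed components $Q$ on which $\rho$ is trivial contribute. Such a $Q$ bounds a compact $Y_Q\subset E$. This misses the Seifert component of $F_{j-1}$, so it lifts with $Q$. As $Y_Q\subset S^3$ has connected boundary, Alexander duality shows that $H_1(Q)\to H_1(Y_Q)$ is onto. Thus $\rho$ is trivial on $Y_Q$, and $[Q]$ is a boundary.

Let $V$ be a component of $W_j$. Let $\partial_-V\subset F_{j-1}$ and $\partial_+V\subset F_j$ be its ends, and let $\kappa_V$ be the sum of the $k_i$ over the blocks in $V$. Build $V$ on $\partial_-V$ using 0- and 1-handles below $S_j$, followed by $h_2$ 2-handles and $h_3$ 3-handles above it. Then
$$\chi(\partial_+V)-\chi(S_j\cap V)=2(h_2-h_3).$$

We claim that $h_2-h_3\ge\kappa_V$. If $\kappa_V=0$, this holds because the levels have no sphere components. If $\kappa_V>0$, then $\rho$ is nontrivial on $V$, so $H_3(V,\partial_-V;\rho)=0$. The handle chain complex then gives
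$$h_2-h_3\ge\dim H_2(V,\partial_-V;\rho).$$
The group on the right contains the cokernel of $H_2(\partial_-V;\rho)\to H_2(V;\rho)$. By (ii), this cokernel maps onto the image of $H_2(V;\rho)$ in $H_2(\widetilde E;\rho)$. By (i) and Lemma 4.1(2), that image has dimension at least $\kappa_V$. This proves the claim.

Summing over $V$ gives $-\chi(S_j)\ge2\kappa_j-\chi(F_j)$. Finally, $c(S_j)\ge-\chi(S_j)$. ∎

**Lemma 6.2.** *If $\kappa_j>0$, then $c(S_j)\ge2(g'+\kappa_j)-1$.*

*Proof.* We always have $-\chi(F_j)\ge2g-1$, so Lemma 6.1 settles the case $g\ge2$.

Let $g=1$. No closed component of a thin level is a torus. Such a torus would be boundary-parallel by Proposition 5.3, and so would meet every Seifert surface. Hence a thin level has $-\chi\ge3$ unless it is a single genus one Seifert surface. By Lemma 6.1, we may assume that both $F_{j-1}$ and $F_j$ are genus one Seifert surfaces.

By Lemma 5.4 and (W2), the cobordism $W_j$ is either a product or homeomorphic to $M$. This includes the case $r=1$. It is not a product, since it contains a closed incompressible surface $\partial X_i$.

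So $M$ has a Heegaard surface of genus $h=\operatorname{genus}(S_j)$. It is therefore built on $R^+$ with $h-1$ 1-handles and $h-1$ 2-handles. By Lemma 4.1(4),
$$h-1\ge1+\sum_ik_i\ge1+\kappa_j.$$
Thus $c(S_j)=2h-1\ge2(2+\kappa_j)-1$. ∎

**Proof of Theorem 1.** The knot $K$ is hyperbolic of genus $g$, by Lemma 5.1 and Proposition 5.3.

The positive numbers $\kappa_j$ arise from $k_1,\dots,k_n$ by adding terms in groups. Each of the following operations raises a non-increasingly ordered sequence lexicographically: replacing two positive terms by their sum, increasing a term, and inserting a term. So Lemma 6.2 shows that the least width of a generalized decomposition is at least
$$\bigl(2(g'+k_1)-1,\dots,2(g'+k_n)-1\bigr)=(w_1,\dots,w_n).$$
By Lemma 4.2, this width is attained by a Morse function as in §1. Hence $cw(K)=(w_1,\dots,w_n)$ under either convention.

It remains to see that we obtain infinitely many knots as $B\to\infty$. A hyperbolic knot exterior contains only finitely many isotopy classes of closed incompressible surfaces of genus two [JO]. So for a given knot there are only finitely many possible homeomorphism types of $X_1$. Every block contains a nonseparating incompressible surface, because its first Betti number is positive. So a given block is $B$-small only for bounded $B$. Each knot therefore arises only for bounded $B$, and infinitely many knots occur. ∎
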